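\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cone}{\mathcal C_\alpha}
\newcommand{\ccone}{\overline{\mathcal C}_\alpha}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\calW}{\mathcal W}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Ginzburg-Landau asymptotics on a cone]{An elementary proof of the Ginzburg-Landau asymptotics on a circular cone}
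\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cofoid, Golovaty, Sandier and Sternberg on the degrees, locations and energy of Ginzburg-Landau vortices on a cone. An induction on the parameter $\e$ takes the place of the vortex ball construction. We also correct the rule for the degree at the tip when the opening angle equals $2\pi/3$.
\end{abstract}

\maketitle

\section{Introduction}

A thin nematic film on a surface can be modeled by a tangent vector field whose length is close to one away from a few defects. On smooth surfaces the interaction of these defects with the geometry is well understood, see e.g. \cite{CanSeg,IJ21}. On a cone, the physics literature \cite{LN,ZN} predicts a fractional charge at the tip that depends on the opening angle. Cofoid, Golovaty, Sandier and Sternberg \cite{CGSS} established such a picture for a Ginzburg-Landau model, thereby extending the theory of \cite{BBH} to a singular surface. Fractional singularities also arise at the corners of planar domains, as in the recent work \cite{HM}.

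The aim of this article is to prove the main results of \cite{CGSS}, Theorems 5.1 and 5.2 there, by simpler means. The original proof, which is the only one we know of, adapts the ball construction of \cite{Jer99,San98} to the cone. This requires rules for merging balls that meet the tip or wrap around it. The argument then appeals to the proof of \cite[Theorem 3]{San98} to pass from unit fields to general ones and to obtain compactness, and to \cite{BBH} to identify the limit. In the proof below no balls are grown or merged, and no result from Ginzburg-Landau theory is assumed.

To describe the problem, let $\cone$ be the cone, without its tip $0$, obtained by gluing the straight sides of a planar sector of radius $1$ and angle $\alpha\in(0,2\pi)$. For a tangent field $u$ with covariant derivative $Du$, set
\begin{equation}\label{energy}
E_\e(u,\Omega):=\int_\Omega e_\e(u),\qquad e_\e(u):=\frac12|Du|^2+\frac1{4\e^2}(1-|u|^2)^2 .
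\end{equation}
This is the normalization of \cite[Sections 3--5]{CGSS}. We fix a unit tangent field $g$ along $\partial\cone$, of degree $\bar d$, which is continuous and of class $H^{1/2}$. The data in $H^s$, $s>1/2$, considered in \cite{CGSS} are of this type. Throughout, $u_\e$ is a minimizer of $E_\e(\cdot,\cone)$ in the class $H^1_g$ of tangent $H^1$ fields with trace $g$. Theorems \ref{thm:conv} and \ref{thm:exp} assert that $u_\e$ converges along subsequences to a canonical harmonic field, identify its degrees, show that its vortices minimize a renormalized energy, and give the minimal energy up to $o(1)$. One assertion of \cite{CGSS} has to be amended. When $\alpha=2\pi/3$ and $\bar d\le0$, the degree at the tip is stated there to be $1$, whereas both $0$ and $1$ occur, depending on $g$; see Remark \ref{rem:tie}.

The proof rests on a dichotomy. Let $f(\e)$ be the minimal energy minus its expected logarithmic part. If $f(\e)>f(2\e)$, then a lower bound for $f(2\e)$ is also one for $f(\e)$. Otherwise the potential energy of $u_\e$ is bounded. In that case $|u_\e|$ is small only near a bounded number of points, and the Cauchy--Schwarz inequality on circles about these points bounds $f(\e)$ from below. The tip is simply the first point on the list. Dividing $u_\e$ by an explicit harmonic field then yields the energy expansion and the strong convergence from a single inequality.

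Most ingredients have planar antecedents. The comparison of $\e$ with $2\e$ is due to del Pino and Felmer \cite{dPF97,dPF98}, and is a discrete form of Struwe's monotonicity argument \cite{Str}. Counting bad discs and estimating the energy around them scale by scale go back to \cite{BBH,Str}. The extension across the boundary and the definition of the core energies come from \cite{BBH}, and the factorization with the modulus treated as an error term is in the spirit of \cite{BMR}. From \cite{CGSS} we take the notion of degree, the quantity $m(\bar d,\alpha)$ and the conformal change of variables. Our contribution is the way these are combined, in particular the induction in Theorem \ref{thm:LB}.

Section 2 fixes notation. Section 3 contains the lower bound and Section 4 the upper bound. The main theorems are stated and proved in Section 5.

\section{Preliminaries}

Put $\beta:=\alpha/2\pi\in(0,1)$. In polar coordinates $(r,\theta)$, with $\theta\in\R/\alpha\Z$, the metric is $dr^2+r^2d\theta^2$ and $\cone=\{0<r<1\}$. We write $\partial\cone=\{r=1\}$ and $\ccone=\{0\le r\le1\}$, and we regard these as subsets of the infinite cone. The coordinate
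\[
z=r^{1/\beta}e^{i\theta/\beta}
\]
maps $\cone$ conformally onto the punctured unit disc $\D\setminus\{0\}$, and $P(z)=z^\beta$ leads back to the sector. The Dirichlet integral of a function can be computed in either picture. Since $\beta<1$, smooth functions of $z$ are Lipschitz near the tip.

Let $N=\partial_r$, and let $i$ act on tangent vectors as the rotation by $\pi/2$. Every tangent field is $u=vN$ with $v$ complex-valued, and $Du=(\nabla v+iv\nabla\theta)N$. In a \emph{flat chart}, obtained by unrolling a piece of the cone, $u$ becomes the map $\hat u=ve^{i\theta}$ and $D$ becomes the usual gradient. If $U$ is a unit field with current $j(U):=\langle iU,DU\rangle$, and $\rho,\phi$ are real functions, then
\begin{equation}\label{polar}
|D(\rho e^{i\phi}U)|^2=|\nabla\rho|^2+\rho^2|j(U)+\nabla\phi|^2 .
\end{equation}

Fix $L:=4/\beta>4$. We call a geodesic ball $B_r(p)$ \emph{round} if $p=0$ or if $Lr\le\dist(p,0)$. In the second case it is a Euclidean disc. Thus a round ball is always a cone of angle $2\pi\beta_p$ with tip $p$, where
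\[
\beta_0:=\beta,\qquad \beta_p:=1\quad\text{for }p\ne0 .
\]
If $u=vN$ is continuous and nonzero on the boundary of a round ball, its \emph{degree} $d$ there is the winding number of $v$, increased by $1$ when $p=0$. In particular this defines $\bar d$. When $u$ is $H^1$ on the circle, with unit tangent $\tau$, we have
\begin{equation}\label{circ}
\int_{\partial B_r(p)}j(u/|u|)\cdot\tau=2\pi(d-1+\beta_p).
\end{equation}

The boundary datum can be written as $g=\tilde gN$ with $\tilde g=z^{\bar d-1}e^{i\psi}$, where $\psi$ is real, continuous and in $H^{1/2}(\partial\D)$. We also denote by $\psi\in H^1(\D)\cap C(\overline\D)$ the harmonic extension. Fields with trace $g$ will always be extended to the \emph{collar} $\{1\le r<2\}$ by the fixed unit field
\[
(z/|z|)^{\bar d-1}e^{i\psi(1/\bar z)}N ,
\]
which is continuous and has finite energy. We put $\cone':=\{0<r<2\}$. Suppose that such a field is continuous and nonzero outside finitely many round balls with disjoint closures in $\cone'\cup\{0\}$, one of them centered at the tip. By additivity of winding numbers, its degrees around these balls add up to $\bar d$.

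Minimizers exist by the direct method, and $|u_\e|\le1$ because otherwise truncation would lower the energy. In flat charts $-\Delta\hat u_\e=\e^{-2}(1-|\hat u_\e|^2)\hat u_\e$, so
\begin{equation}\label{pde}
|\hat u_\e|\le1,\qquad|\Delta\hat u_\e|\le\e^{-2}\quad\text{in }\cone .
\end{equation}
Besides the maximum principle, we use two facts about an $H^1$ function $w$ with bounded Laplacian \cite[Chapters 3 and 8]{GT}. First, $w$ is continuous up to any smooth part of the boundary on which its trace is continuous. Hence $u_\e$ is continuous in $\cone'$. Second, $w$ is $C^1$ in the interior, and at the center of a disc of radius $R$ in its domain one has $|\nabla w|\le C(R^{-1}\sup|w|+R\sup|\Delta w|)$.

\section{Lower Bound for the Minimal Energy}

We start with the coefficient of $\pi\log(1/\e)$ in the energy.

\begin{Def}
For $d\in\Z$, let $q_p(d):=(d-1+\beta_p)^2/\beta_p$, so that $q_p(d)=d^2$ when $p\neq0$. Let
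\[
m=m(\bar d,\alpha):=\min_{d_0\in\Z}\big(q_0(d_0)+|\bar d-d_0|\big).
\]
Any integers $d_0,\dots,d_K$ with sum $\bar d$ satisfy
\begin{equation}\label{m}
q_0(d_0)+\sum_{j=1}^Kd_j^2\ \ge\ q_0(d_0)+|\bar d-d_0|\ \ge\ m .
\end{equation}
We call $\bd=(d_0,\dots,d_K)$ \emph{optimal} if both inequalities are equalities and $d_j\ne0$ for $j\geq1$.
\end{Def}

The increment $q_0(d+1)-q_0(d)=2+(2d-1)/\beta$ is greater than $1$ for $d\ge1$ and less than $-1$ for $d\le-1$. So the minimum defining $m$ can only be attained at $0$ or $1$. The value at $1$ minus the value at $0$ is $1-1/\beta$ if $\bar d\ge1$, and $3-1/\beta$ if $\bar d\le0$. Therefore $\bd$ is optimal exactly when
\begin{equation}\label{optimal}
\begin{gathered}
d_0=\begin{cases}
1&\text{if $\bar d\ge1$ or $\alpha<2\pi/3$},\\
0&\text{if $\bar d\le0$ and $\alpha>2\pi/3$},\\
0\text{ or }1&\text{if $\bar d\le0$ and $\alpha=2\pi/3$},
\end{cases}\\
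K=|\bar d-d_0|,\qquad d_1=\dots=d_K=\sigma:=\sgn(\bar d-1).
\end{gathered}
\end{equation}

The next three statements concern a minimizer $u=u_\e$ for which
\begin{equation}\label{pot}
\Pi_\e:=\frac1{4\e^2}\int_{\cone}(1-|u_\e|^2)^2\le\Lambda .
\end{equation}
In them, $C$ denotes constants depending only on $\alpha$ and $\Lambda$.

\begin{Lem}\label{lem:points}
There is $\e_0=\e_0(\alpha,g)\in(0,1/4)$ with the following property. If $\e\le\e_0$ and \eqref{pot} holds, there is a set $S\subset\cone\cup\{0\}$ of at most $C$ points, containing $0$, such that $|u|\ge1/2$ outside $\bigcup_{p\in S}B_\e(p)$.
\end{Lem}

\begin{proof}
We first show that $|u|\ge1/2$ within distance $\e/20$ of $\partial\cone$. Given $x_0\in\partial\cone$, use a flat chart $x=x_0+\e y$, $|y|<1$, with the $y_2$-axis along the inner normal. Then $\cone$ lies in $\{y_2>0\}$. By \eqref{pde}, the function $w=1-\langle\hat u,\hat u(x_0)\rangle$ satisfies $w\le2$ and $-\Delta_yw\le1$ in $\cone$. If $\e_0$ is small, the uniform continuity of $g$ gives $w\le1/4$ on the part of $\partial\cone$ in the chart. The function
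\[
b(y)=\tfrac14+2y_1^2+5y_2-3y_2^2
\]
has $-\Delta b=2$, and $b\ge\frac14+2|y|^2$ for $0\le y_2\le1$. So $w\le b$ by the maximum principle. For $y_1=0$ and $0\le y_2\le1/20$ this gives $w\le1/2$, and hence $|u|\geq1/2$.

Now let $S$ be any subset of $\{0\}\cup\{|u|<1/2\}$ that contains $0$ and whose points are at least $\e$ apart. Each $p\in S\setminus\{0\}$ is the center of a Euclidean disc of radius $\e\min(1/L,1/20)$ inside $\cone$. By \eqref{pde} and the gradient estimate, $|u|\le3/4$ on $B_{c\e}(p)$ for some $c=c(\alpha)\in(0,1/2)$. These discs are disjoint, and each contributes at least a fixed positive amount to $\Pi_\e$. Thus $S$ has at most $C$ points, and a maximal such $S$ has the required property.
\end{proof}

To rule out vortices on the boundary later, we count the energy in the collar twice. Let $\omega=1$ in $\cone$ and $\omega=2$ in the collar, and put $E'_\e(u,\Omega):=\int_\Omega\omega\,e_\e(u)$. The difference $E'_\e(u,\cone')-E_\e(u,\cone)$ is a constant depending only on $\alpha$ and $g$.

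For $p\in\ccone$ and $0<r<1$, let $t_p(r)$ be $6$ times the mean of $1-|u|^2$ over $\partial B_r(p)$ if this ball is round, and $0$ otherwise. Let $k_p=4/3$ if $p\in\partial\cone$, and $k_p=1$ otherwise.

\begin{Lem}\label{lem:circle}
Under \eqref{pot}, we have $\int_\e^1t_p(r)\,\frac{dr}r\le C$. Moreover, for almost every $r$ such that $B_r(p)$ is round and $|u|\ge1/2$ on $\partial B_r(p)$,
\begin{equation}\label{circle}
\frac12\int_{\partial B_r(p)}\omega|Du|^2\ \ge\ \frac\pi r\,\frac{k_p\,q_p(d)}{1+t_p(r)},
\end{equation}
where $d$ is the degree of $u$ on that circle.
\end{Lem}

\begin{proof}
Jensen's inequality and \eqref{pot} give $\int_0^1t_p^2\,r\,dr\le C\e^2$. Since $\int_\e^1r^{-3}dr\le\e^{-2}$, the first claim follows from Cauchy--Schwarz.

Let $\rho=|u|$, and let $\ell=2\pi\beta_pr$ be the length of the circle. If $p\in\partial\cone$, at least half of the circle lies in the collar. So in all cases the integral of $1/\omega$ over the circle is at most $\ell/k_p$. As $\rho^{-2}\le1+4(1-\rho^2)$, the integral of $1/(\omega\rho^2)$ is at most $\ell(1+t_p)/k_p$. By \eqref{circ} and Cauchy--Schwarz,
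\[
4\pi^2(d-1+\beta_p)^2\le\frac{\ell(1+t_p)}{k_p}\int_{\partial B_r(p)}\omega\rho^2|j(u/\rho)|^2 ,
\]
and \eqref{circle} follows from \eqref{polar}.
\end{proof}

\begin{Prop}\label{prop:LB}
In the setting of Lemma \ref{lem:points}, for $2\e\le R\le1$ we have
\[
E'_\e\Big(u,\bigcup_{p\in S}B_R(p)\Big)\ge\pi m\log\frac R\e-C .
\]
\end{Prop}

\begin{proof}
Order $S$ with the tip first. Call $r\in(2\e,R)$ \emph{good} if no distance between two points of $S$ lies in $[r/L,Lr]$. Each pair of points excludes a set of $dr/r$-measure at most $2\log L$. So the good radii have $dr/r$-measure at least $\log(R/\e)-C$.

For good $r$, any two points of $S$ are closer than $r/L$ or farther apart than $Lr$, and being closer than $r/L$ is therefore an equivalence relation. Let $S_r$ consist of the first point of each class; note that $0\in S_r$. The balls $B_r(p)$, $p\in S_r$, are round and have disjoint closures. They cover $\bigcup_{p\in S}B_\e(p)$, because $r/L+\e<r$. Hence the degrees around them add up to $\bar d$. With $T:=\sum_{p\in S}t_p$, we deduce from \eqref{circle} and \eqref{m} that, for almost every good $r$,
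\begin{equation}\label{scale}
\sum_{p\in S_r}\frac12\int_{\partial B_r(p)}\omega|Du|^2\ge\frac{\pi m}{r(1+T(r))}\ge\frac{\pi m}r\big(1-T(r)\big).
\end{equation}

The circles used for different good radii are also disjoint. This is clear if they are concentric. Otherwise take $p\in S_r$ and $p'\in S_s$, with $p$ preceding $p'$. Since $p'$ is first in its class, $\dist(p,p')>Ls$. If $\partial B_r(p)$ met $\partial B_s(p')$, we would have
\[
|r-\dist(p,p')|\le s<\dist(p,p')/L,
\]
and $r$ would not be good. We may therefore integrate \eqref{scale} over the good radii. Since $\int_\e^1T\,dr/r\le C$, the result follows.
\end{proof}

We now remove the hypothesis \eqref{pot}. Set
\[
f(\e):=\min_{H^1_g}E_\e(\cdot,\cone)-\pi m\log\frac1\e .
\]
Since $E_{2\e}(u_\e,\cone)=E_\e(u_\e,\cone)-\frac34\Pi_\e$, using $u_\e$ as a competitor for $E_{2\e}$ gives
\begin{equation}\label{double}
\tfrac34\Pi_\e\le f(\e)-f(2\e)+\pi m\log2 .
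\end{equation}

\begin{Thm}\label{thm:LB}
The function $f$ is bounded from below.
\end{Thm}

\begin{proof}
Let $\e\le\e_0$. If $f(\e)\le f(2\e)$, then \eqref{double} gives \eqref{pot} with $\Lambda=\frac43\pi m\log2$. Proposition \ref{prop:LB} with $R=1$ then yields $f(\e)\ge-C_0$, where $C_0=C_0(\alpha,g)$. So in all cases
\[
f(\e)\ge\min\{f(2\e),-C_0\}.
\]
Iterate this until the argument exceeds $\e_0$. There $f\ge-\pi m\log(1/\e_0)$, since the energy is nonnegative.
\end{proof}

\section{Upper Bound for the Minimal Energy}

An \emph{optimal configuration} $(\ba,\bd)$ consists of optimal degrees $\bd$ and distinct points $\ba=(a_1,\dots,a_K)$ of $\cone$. We always put $a_0=0$, and we write $z_j$ for the coordinate of $a_j$. To each optimal configuration we associate a test field, which is harmonic away from the points $a_j$ and has a nearly minimizing core at each of them.

\subsection{The canonical harmonic field and the cores}

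On a round ball centered at $p$, with polar angle $\theta_p$ and radial unit field $N_p$, the model vortex of degree $d$ is
\[
V_{p,d}:=e^{i(d-1)\theta_p/\beta_p}N_p,\qquad j(V_{p,d})=\frac{d-1+\beta_p}{\beta_p}\,\nabla\theta_p .
\]
Its energy in $B_R(p)\setminus B_r(p)$ is $\pi q_p(d)\log(R/r)$.

\begin{Def}
A \emph{canonical harmonic field} for $(\ba,\bd)$ is a continuous unit field $u_*$ on $\ccone\setminus\{a_0,\dots,a_K\}$, equal to $g$ on $\partial\cone$, whose phase in flat charts is harmonic. Near each $a_j$ we require that $u_*=e^{i\phi_j}V_{a_j,d_j}$, where $\phi_j$ is a harmonic function of $z$ in a full neighborhood of $z_j$.
\end{Def}

There is at most one such field. Indeed, the quotient of two of them is $e^{i\phi}$, with $\phi$ harmonic in $\D$, continuous in $\overline\D$ and zero on $\partial\D$. It is given by
\begin{equation}\label{ustar}
u_*=e^{i\psi}\frac F{|F|}\,N,\qquad F(z):=z^{d_0-1}\prod_{j=1}^K\big[(z-z_j)(1-\bar z_jz)\big]^{\sigma}.
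\end{equation}
The boundary condition holds because
\begin{equation}\label{reflect}
(z-\zeta)(1-\bar\zeta z)=z\,|1-\bar\zeta z|^2\quad\text{for }|z|=1,\ \zeta\in\D .
\end{equation}
The other conditions hold because $F$ is meromorphic and $P$ is locally biholomorphic away from $0$.

Let $h\in H^1(\D)$ be the real function such that $h+i\psi$ is holomorphic and $h(0)=0$. Put $c_0=d_0-1+\beta$ and $c_j=\sigma$ for $j\ge1$. With $\nabla^\perp=i\nabla$, the current of $u_*$ is
\begin{gather*}
J:=j(u_*)=\nabla^\perp(h+\Psi),\qquad\Psi:=\sum_{j=0}^Kc_j\Gamma(\cdot,z_j),\\
\Gamma(z,\zeta):=\log|z-\zeta|+\log|1-\bar\zeta z| .
\end{gather*}
Near $a_j$, the function $\Psi$ is a multiple of $\log\dist(\cdot,a_j)$ plus a smooth function of $z$. Elsewhere it is smooth up to the boundary. In particular,
\begin{equation}\label{Jbound}
|J|\le|\nabla\psi|+\frac C{\dist(\cdot,\{a_0,\dots,a_K\})}\quad\text{in }\cone .
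\end{equation}

Turning to the cores, let $\mu_{p,d}(t)$ be the minimum of $E_t$ on the cone of radius $1$ and angle $2\pi\beta_p$, with boundary value $V_{p,d}$. By scaling, the minimum of $E_\e$ on a round ball $B_r(p)$ with boundary value $e^{i\lambda}V_{p,d}$, $\lambda\in\R$, is $\mu_{p,d}(\e/r)$. Extending a minimizer by $V_{p,d}$ shows that $\mu_{p,d}(t')\le\mu_{p,d}(t)+\pi q_p(d)\log(t/t')$ for $t'<t$. Hence
\begin{equation}\label{core}
\mu_{p,d}(t)-\pi q_p(d)\log\frac1t\ \searrow\ \gamma_p(d)\in[-\infty,\infty)\quad\text{as }t\searrow0 .
\end{equation}
For $p\ne0$, complex conjugation gives $\gamma_p(1)=\gamma_p(-1)=:\gamma$, the constant of \cite{BBH}. The constant $\gamma_0(d_0)$ is the core energy at the tip, denoted $\gamma_0(\bar d,\alpha)$ in \cite{CGSS}.

\subsection{Calculation of the energy}

The renormalized energy of an optimal configuration is
\begin{equation}\label{W}
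\begin{aligned}
W(\ba;\bd):={}&\frac12\int_\D|\nabla\psi|^2-2\pi\sigma\sum_{j=1}^K\big(h(z_j)+c_0\log|z_j|\big)\\
&-\pi\sum_{\substack{1\le i,j\le K\\ i\ne j}}\Gamma(z_i,z_j)+\pi\sum_{j=1}^K\log\frac{|P'(z_j)|}{1-|z_j|^2}.
\end{aligned}
\end{equation}
The first part of the next lemma shows that this agrees with the definition of $W$ as a limit in \cite{CGSS}.

\begin{Lem}\label{lem:W}
Let $A\subset\ccone$ be a finite set containing $a_0,\dots,a_K$, and let $\Omega_r:=\cone\setminus\bigcup_{a\in A}\overline{B_r(a)}$. As $r\to0$,
\begin{equation}\label{Wlim}
\frac12\int_{\Omega_r}|J|^2=\pi m\log\frac1r+W(\ba;\bd)+o(1).
\end{equation}
Moreover, uniformly over $\phi\in H^1(\Omega_r)$ vanishing on $\partial\cone\cap\partial\Omega_r$,
\begin{equation}\label{orth}
\Big|\int_{\Omega_r}J\cdot\nabla\phi\Big|\le o(1)\,\|\nabla\phi\|_{L^2(\Omega_r)} .
\end{equation}
\end{Lem}

\begin{proof}
For \eqref{Wlim} we may ignore the additional points of $A$, near which $J\in L^2$. In the coordinate $z$, the ball $B_r(a_j)$ lies between two discs about $z_j$ of radii $(1\pm o(1))s_j$, where $s_0=r^{1/\beta}$ and $s_j=r/|P'(z_j)|$ for $j\geq1$. Replacing it by the disc of radius $s_j$ changes the integral by $o(1)$. Now write
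\[
\tfrac12|J|^2=\tfrac12|\nabla\psi|^2+\tfrac12\nabla\Psi\cdot\nabla(\Psi+2h)
\]
and apply Green's formula to the last term. By \eqref{reflect} and the Cauchy--Riemann equations, $\partial_\nu\Gamma(\cdot,\zeta)=1$ on $\partial\D$. Also $\Gamma(\cdot,\zeta)$ and $h$ have mean zero there. So $\partial\D$ contributes nothing. The flux of $\nabla\Psi$ out of the $j$th disc is $2\pi c_j$, so its boundary contributes
\[
-\pi c_j\Big(c_j\log s_j+c_j\log(1-|z_j|^2)+\sum_{0\le i\le K,\ i\ne j}c_i\Gamma(z_j,z_i)+2h(z_j)\Big)+o(1).
\]
Summing over $j$ and using $c_0^2/\beta+K=m$ gives \eqref{Wlim}.

For \eqref{orth}, write $h+\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ is the sum of the logarithmic singularities, cut off radially in small balls about $a_0,\dots,a_K$, and $\Psi_2\in H^1(\D)$. Smooth functions on $\overline\D$ that are constant near each point of $A$ are dense in $H^1(\D)$. Let $H$ be such a function. For small $r$, the function $\Psi_1+H$ is constant on each circle or arc $\partial B_r(a)\cap\cone$, $a\in A$, while $\phi$ vanishes on the rest of $\partial\Omega_r$. Hence $\int_{\Omega_r}\nabla^\perp(\Psi_1+H)\cdot\nabla\phi=0$ by the divergence theorem. The left side of \eqref{orth} is therefore at most $\|\nabla(\Psi_2-H)\|_{L^2}\|\nabla\phi\|_{L^2(\Omega_r)}$, and the first factor can be made arbitrarily small.
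\end{proof}

\begin{Thm}\label{thm:UB}
For every optimal configuration,
\[
\limsup_{\e\to0}f(\e)\le\calW(\ba;\bd):=K\gamma+\gamma_0(d_0)+W(\ba;\bd).
\]
In particular, $\calW(\ba;\bd)$ is finite.
\end{Thm}

\begin{proof}
Let $r=\sqrt\e$, and let $U_j$ minimize $E_\e$ in $B_r(a_j)$ with boundary value $V_{a_j,d_j}$. Take the field equal to $e^{i\phi_j}U_j$ in $B_r(a_j)$, $0\le j\le K$, and to $u_*$ elsewhere. It belongs to $H^1_g$. Since $|U_j|\le1$, we have $|D(e^{i\phi_j}U_j)|\le|DU_j|+|\nabla\phi_j|$. In $L^2(B_r(a_j))$ these two terms have norms $O(|\log\e|^{1/2})$ and $O(r)$. So the energy in $B_r(a_j)$ is at most $\mu_{a_j,d_j}(\e/r)+o(1)$. Adding \eqref{Wlim} and using \eqref{core} proves the bound. Finiteness follows from Theorem \ref{thm:LB}.
\end{proof}

\begin{Rem}\label{rem:green}
In \cite[Theorem 4.4]{CGSS}, following \cite{SaSo}, $W$ is expressed through a Neumann Green's function. To recover that form, let $n=\bar d-1\ne0$ and
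\[
G(z,\zeta):=\Gamma(z,\zeta)+\frac{h(z)+h(\zeta)}n-\frac1{2\pi n^2}\int_\D|\nabla\psi|^2 .
\]
Then $\Delta_zG=2\pi\delta_\zeta$, and $\partial_\nu G=1+\partial_\tau\psi/n=\tilde g\wedge\partial_\tau\tilde g/n$ on $\partial\D$. Green's formula gives $\int_{\partial\D}\Gamma(\cdot,\zeta)\,\partial_\nu h=-2\pi h(\zeta)$, from which the normalization $\int_{\partial\D}G\,\partial_\nu G=0$ follows. Let $R(z,\zeta)=G(z,\zeta)-\log|z-\zeta|$. Let $I=\{1,\dots,K\}$ if $d_0=1$, and $I=\{0,\dots,K\}$ if $d_0=0$. As $I$ has $|n|$ elements, substitution turns \eqref{W} into
\[
W=\sum_{j=1}^K\big(\pi\log|P'(z_j)|-\alpha\sigma\log|z_j|\big)-\pi\sum_{i,j\in I,\ i\ne j}G(z_i,z_j)-\pi\sum_{j\in I}R(z_j,z_j).
\]
For $\bar d=1$, \eqref{W} reads $W=\frac12\int_\D|\nabla\psi|^2$. These are the formulas of \cite{CGSS} once some misprints are corrected. There, the last factor $\frac12$ is missing, the Neumann datum has $|n|$ in place of $n$, the two ranges of $\alpha$ are interchanged in Theorem 4.4, and the two logarithmic coefficients are interchanged in Proposition 4.2.
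\end{Rem}

\section{The Limiting Field and the Renormalized Energy}

\begin{Thm}\label{thm:conv}
Let $\alpha\in(0,2\pi)$, let $g$ be a continuous unit tangent field of class $H^{1/2}$ and degree $\bar d$ along $\partial\cone$, and let $u_\e$ minimize $E_\e(\cdot,\cone)$ in $H^1_g$. For every sequence $\e\to0$ there are a subsequence and an optimal configuration $(\ba,\bd)$, with canonical harmonic field $u_*$, such that
\[
u_\e\to u_*\quad\text{strongly in }H^1\Big(\cone\setminus\bigcup_{j=0}^K\overline{B_\eta(a_j)}\Big)\text{ for every }\eta>0 .
\]
In particular, the degrees are given by \eqref{optimal}, and $K\le|\bar d|+1$.
\end{Thm}

\begin{Thm}\label{thm:exp}
For any limiting configuration $(\ba,\bd)$ in Theorem \ref{thm:conv}, as $\e\to0$,
\[
E_\e(u_\e,\cone)=\pi m(\bar d,\alpha)\log\frac1\e+K\gamma+\gamma_0(d_0)+W(\ba;\bd)+o(1).
\]
The configuration minimizes $\calW$ among all optimal configurations, and in particular $\ba$ minimizes $W(\cdot\,;\bd)$. The field $u_*$ is the only canonical harmonic field for $(\ba,\bd)$. It minimizes
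\[
\lim_{r\to0}\Big[\frac12\int_{\cone\setminus\bigcup_{j=0}^KB_r(a_j)}|DU|^2-\pi m\log\frac1r\Big]
\]
among all fields $U=e^{i\phi}u_*$ with $\phi\in H^1_0(\D;\R)$, and the minimum is $W(\ba;\bd)$.
\end{Thm}

\begin{proof}[Proof of Theorems \ref{thm:conv} and \ref{thm:exp}]
By Theorems \ref{thm:LB} and \ref{thm:UB}, $f$ is bounded near $0$. So \eqref{double} shows that \eqref{pot} holds for all small $\e$, with a fixed $\Lambda$. We write $u=u_\e$, and $C$ now denotes constants independent of $\e$.

\medskip
\noindent\textbf{Step 1: The points and their degrees.}
Along a subsequence, the sets $S=S_\e$ of Lemma \ref{lem:points} have a fixed number of points, and each of these converges. Let $A\subset\ccone$ be the set of limits, so that $0\in A$. Put
\[
\delta=\delta_\e:=2\sqrt\e+2\max_{p\in S_\e}\dist(p,A).
\]
Then $\delta\to0$ and $\e/\delta\to0$. The balls $B_\delta(a)$, $a\in A$, cover the balls $B_{\delta/2}(p)$, $p\in S_\e$, and $|u|\ge1/2$ outside them. Subtracting the bound of Proposition \ref{prop:LB} with $R=\delta/2$ from the total energy gives
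\begin{equation}\label{outer}
E'_\e\Big(u,\cone'\setminus\bigcup_{a\in A}B_\delta(a)\Big)\le\pi m\log\frac1\delta+C .
\end{equation}

Fix $r_0<1$ such that the balls $B_{r_0}(a)$, $a\in A$, are round and disjoint. The degree $d_a$ of $u$ on $\partial B_r(a)$ does not depend on $r\in(\delta,r_0)$, and $\sum_ad_a=\bar d$. Integrate \eqref{circle} over these radii, using $1/(1+t_a)\ge1-t_a$ and the first part of Lemma \ref{lem:circle}. Comparing with \eqref{outer}, we get
\[
\Big(\sum_{a\in A}k_a\,q_a(d_a)\Big)\Big(\log\frac1\delta-C\Big)\le m\log\frac1\delta+C .
\]
Hence the degrees are bounded, and along a further subsequence they are constant. Letting $\e\to0$ and recalling \eqref{m}, we find
\[
\sum_{a\in A}k_a\,q_a(d_a)\le m\le\sum_{a\in A}q_a(d_a).
\]
So equality holds throughout, and $d_a=0$ for $a\in\partial\cone$, where $k_a>1$. The tip $a_0$ and the other points $a_1,\dots,a_K$ of $A$ that have nonzero degree therefore form an optimal configuration $(\ba,\bd)$. Let $u_*$ be its canonical harmonic field, and let $A_0:=A\setminus\{a_0,\dots,a_K\}$.

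\medskip
\noindent\textbf{Step 2: The energy away from the points.}
On $\cone'\setminus\bigcup_{a\in A}B_\delta(a)$, the complex-valued quotient $u/u_*$ is continuous and has modulus $\rho\in[1/2,1]$. Its winding number around each ball is zero. It equals $1$ on what remains of the collar, which is a connected set. Therefore
\[
u=\rho e^{i\phi}u_*,
\]
with a single-valued $\phi\in H^1$ that vanishes in the collar. With $\Omega_r$ as in Lemma \ref{lem:W}, define $X(r)\geq0$ for $\delta\le r\le\sqrt\delta$ by
\[
X(r)^2:=\int_{\Omega_r}\xi,\qquad\xi:=|\nabla\rho|^2+|\nabla\phi|^2+\frac{(1-\rho^2)^2}{\e^2}.
\]
By \eqref{Jbound}, Cauchy--Schwarz and \eqref{pot},
\[
Y^2:=\int_{\Omega_\delta}(1-\rho^2)|J|^2\le2\int_{\cone}(1-|u|^2)|\nabla\psi|^2+C\frac\e\delta\ \to\ 0 .
\]
Here the last integral tends to zero by dominated convergence, since $1-|u|^2$ is bounded and tends to $0$ in $L^2$. Now \eqref{polar} can be written as
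\[
|Du|^2=|J|^2+|\nabla\rho|^2+\rho^2|\nabla\phi|^2+2J\cdot\nabla\phi-(1-\rho^2)\big(|J|^2+2J\cdot\nabla\phi\big).
\]
As $1/2\le\rho\le1$, it follows that
\[
E_\e(u,\Omega_r)\ge\frac12\int_{\Omega_r}|J|^2+\frac18X(r)^2+\int_{\Omega_r}J\cdot\nabla\phi-\frac12Y^2-YX(r).
\]
By Lemma \ref{lem:W} and Young's inequality, uniformly for $\delta\le r\le\sqrt\delta$,
\begin{equation}\label{split}
E_\e(u,\Omega_r)\ge\pi m\log\frac1r+W(\ba;\bd)+\frac1{10}X(r)^2-o(1).
\end{equation}
Taking $r=\delta$ and comparing with \eqref{outer}, we obtain $X(\delta)\le C$.

\medskip
\noindent\textbf{Step 3: The energy in the cores.}
The number of radii $s=2^k\delta\le\sqrt\delta$ with $k\ge1$ tends to infinity. Since $X(\delta)\leq C$, one of them, $s=s_\e$, satisfies
\[
\int_{T_j}\xi=o(1)\quad\text{for }0\le j\le K,\qquad T_j:=B_s(a_j)\setminus B_{s/2}(a_j).
\]
Fix $j$ and let $V=V_{a_j,d_j}$. In $T_j$ we have $u=\rho e^{i\Phi}V$, where $\Phi=\phi+\phi_j$ and $\|\nabla\Phi\|_{L^2(T_j)}=o(1)$. Let $\lambda$ be the mean of $\Phi$ over $T_j$, and let $\chi=2-2\dist(\cdot,a_j)/s$. Define $\tilde u=u$ in $B_{s/2}(a_j)$ and
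\[
\tilde u=\big(1-\chi(1-\rho)\big)\,e^{i(\lambda+\chi(\Phi-\lambda))}\,V\quad\text{in }T_j .
\]
In $T_j$, both $u$ and $\tilde u$ have the form $wV$ with $\rho\le|w|\le1$ and $\|\nabla w\|_{L^2(T_j)}=o(1)$. For $\tilde u$ this follows from Poincar\'e's inequality and $\e\le s$. For any such $w$, the potential energy in $T_j$ is $o(1)$, and
\[
\big||D(wV)|-|DV|\big|\le|\nabla w|+C(1-\rho)/s ,
\]
where the right side is $o(1)$ in $L^2(T_j)$. So $u$ and $\tilde u$ both have energy $\pi q_{a_j}(d_j)\log2+o(1)$ in $T_j$. Since $\tilde u=e^{i\lambda}V$ on $\partial B_s(a_j)$, \eqref{core} gives
\begin{equation}\label{inner}
E_\e(u,B_s(a_j))\ge\mu_{a_j,d_j}(\e/s)-o(1)\ge\pi q_{a_j}(d_j)\log\frac s\e+\gamma_{a_j}(d_j)-o(1).
\end{equation}

\medskip
\noindent\textbf{Step 4: Conclusion.}
Add \eqref{split} with $r=s$ to the inequalities \eqref{inner}. As $\sum_jq_{a_j}(d_j)=m$, we arrive at
\begin{equation}\label{final}
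f(\e)\ge\calW(\ba;\bd)+\frac1{10}X(s)^2+\sum_{a\in A_0}E_\e\big(u,B_s(a)\cap\cone\big)-o(1).
\end{equation}
By Theorem \ref{thm:UB}, $\limsup f\le\inf\calW$, the infimum being taken over all optimal configurations. Hence $(\ba,\bd)$ minimizes $\calW$, and $f(\e)\to\min\calW$ along the subsequence. This limit does not depend on the sequence we started from, so the expansion holds as $\e\to0$.

It also follows that $X(s)$ and the sum in \eqref{final} tend to zero. Let $w=u/u_*$. We have $|\nabla w|^2\le\xi$ in $\Omega_s$, and $|\nabla w|\le|Du|+|J|$ in $B_s(a)\cap\cone$ for $a\in A_0$. Since $J$ is square integrable near $A_0$, we conclude that $\nabla w\to0$ in $L^2$ on $\cone\setminus\bigcup_{j=0}^KB_\eta(a_j)$, for each small $\eta>0$. As $w=1$ on $\partial\cone$, Poincar\'e's inequality gives $w\to1$ in $H^1$ on this set. Finally,
\[
|D(u-u_*)|\le|\nabla w|+|w-1|\,|J|\quad\text{and}\quad|w|\le1,
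\]
so $u\to u_*$ in $H^1$ there by dominated convergence.

The uniqueness of $u_*$ was shown in Section 4. For any $\phi\in H^1_0(\D;\R)$, \eqref{polar} and Lemma \ref{lem:W} show that the limit in Theorem \ref{thm:exp} for $U=e^{i\phi}u_*$ equals $W(\ba;\bd)+\frac12\int_\D|\nabla\phi|^2$. This proves the last assertion.
\end{proof}

\begin{Rem}\label{rem:tie}
When $\alpha=2\pi/3$ and $\bar d\le0$, the degree at the tip is selected by the minimization of $\calW$, and both values occur. Take $\bar d=0$ and $\psi=\kappa\operatorname{Im}z$, so that $h=\kappa\operatorname{Re}z$. For $d_0=0$ we have $K=0$ and $W=\pi\kappa^2/2$. For $d_0=1$ we have $K=1$ and $\sigma=-1$. The terms in $\log|z_1|$ in \eqref{W} then cancel, leaving
\[
W=\frac{\pi\kappa^2}2+2\pi\kappa\operatorname{Re}z_1-\pi\log(1-|z_1|^2)-\pi\log3 .
\]
If $\kappa=0$, this function has no minimum on $\{0<|z_1|<1\}$, so Theorem \ref{thm:exp} forces $d_0=0$. If $\kappa$ is large, the configuration with $z_1=-1/2$ has smaller $\calW$ than the one with $d_0=0$, so $d_0=1$.
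\end{Rem}

\end{document}
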